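\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bq}{\mathbb Q}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\co}{\colon}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Question}[Thm]{Question}
\newtheorem*{MainThm}{Theorem~\ref{thm:main}}
\newtheorem*{AbstractThm}{Theorem~\ref{thm:abstract}}
\newtheorem*{CompactThm}{Theorem~\ref{thm:compact}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{$\Out(F_\infty)$ remembers its free group}
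\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every isomorphism between countable-index subgroups of $\Out(F_\infty)$, the outer automorphism group of the free group of countably infinite rank, is a conjugation.
In particular, $\Out(F_\infty)$ is complete.
This carries the finite-rank theorems of Khramtsov, Bridson--Vogtmann and Farb--Handel over to countable rank.
For isomorphisms of topological groups, the same rigidity holds in every infinite rank.
\end{abstract}

\maketitle

\section{Introduction}

A basic rigidity property of the free group $F_n$ of finite rank $n\geq 3$ is that $\Aut(F_n)$ and $\Out(F_n)$ are \emph{complete}: their centers are trivial and all of their automorphisms are inner \cite{DF,Khramtsov,BV}.
Tolstykh \cite{Tolstykh} proved that $\Aut(F)$ is also complete when $F$ is free of infinite rank.
His proof locates $F$ inside $\Aut(F)$ as the group of inner automorphisms, which is exactly what is lost in $\Out(F)$.
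One case therefore remains:
\begin{quote}
\emph{Is $\Out(F)$ complete when $F$ has infinite rank?}
\end{quote}
As far as we know, this has not been decided for any infinite rank.
We answer it positively for the free group $F_\infty$ of countably infinite rank.
In uncountable rank we prove that every topological automorphism is inner.

Let $F$ and $F'$ be free groups of infinite rank, with fixed bases $X$ and $X'$.
We give $\Aut(F)$ the topology of pointwise convergence and $\Out(F)$ the quotient topology, and we write $[g]$ for the outer class of $g$.
Let $U$ be a subgroup of $\Out(F)$.
A homomorphism $\vp\co U\to\Out(F')$ is \emph{induced by} an epimorphism $\psi\co F\to F'$ if, for every $g\in\Aut(F)$ with $[g]\in U$, some representative $g'$ of $\vp([g])$ satisfies $g'\psi=\psi g$.

\begin{MainThm}
Let $F$ and $F'$ be free groups of infinite rank.
Every isomorphism of topological groups between open subgroups of $\Out(F)$ and $\Out(F')$ is induced by an isomorphism $F\to F'$, which is unique up to inner automorphisms.
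\end{MainThm}

In countable rank, the topology can be removed from the statement.

\begin{AbstractThm}
Every isomorphism between countable-index subgroups of $\Out(F_\infty)$ is the restriction of conjugation by a unique element of $\Out(F_\infty)$.
\end{AbstractThm}

\begin{Cor}
The group $\Out(F_\infty)$ is complete.
Moreover, every injective endomorphism of $\Out(F_\infty)$ whose image has countable index is an inner automorphism.
\qed
\end{Cor}

Theorem~\ref{thm:abstract} also determines the automorphisms of the relative automorphism groups.

\begin{Cor}
\label{cor:relative}
For $n\geq 2$, let $G_n$ be the subgroup of $\Aut(F_\infty)$ fixing $n$ given basis elements.
The groups $G_n$ are pairwise non-isomorphic, and $\Out(G_n)\cong\Out(F_n)$.
\end{Cor}

Two examples show the limits of these statements.
First, $\Out(F_\infty)$ acts faithfully on a countable set, so it embeds in $\Sym(\mathbb N)$, which embeds in $\Out(F_\infty)$ by permuting a basis.
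Thus some assumption on the image is needed.
Second, the stabilizer in $\Out(F)$ of the conjugacy class of $x\in X$ is open, and it maps onto $\Out(F/\ncl{x})$ by ``forgetting the generator $x$''.
Thus injectivity is needed too.
We deduce Theorem~\ref{thm:main} from a result saying that, under a finiteness condition, forgetting generators is all that can happen.

\begin{Def}
Call an automorphism of $F$ \emph{finitary} if it fixes all but finitely many elements of $X$.
\begin{itemize}
\item An epimorphism $\psi\co F\to F'$ is \emph{forgetful} if $F=C*D$, where $C$ is finitely generated, $\psi(C)=1$, and $\psi|_D$ is an isomorphism onto $F'$.
\item A homomorphism $\vp$ from an open subgroup of $\Out(F)$ to $\Out(F')$ is \emph{compact} if $\vp([g])-1$ has finite rank on $H_1(F';\bq)$ for every finitary $g$ in some neighborhood of the identity.
\end{itemize}
\end{Def}

\begin{CompactThm}
Let $U$ be an open subgroup of $\Out(F)$.
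Every continuous, open, compact homomorphism $U\to\Out(F')$ is induced by a forgetful epimorphism.
\end{CompactThm}

We prove that isomorphisms are compact.
We do not know whether all epimorphisms are, and we do not know how to dispense with continuity in uncountable rank.
So the following is left open.

\begin{Question}
Is $\Out(F_\infty)$ Hopfian?
If $F$ has uncountable rank, is every automorphism of $\Out(F)$ continuous?
\end{Question}

\subsubsection*{Motivation and context}

Completeness of $\Aut(F_n)$ is due to Dyer--Formanek \cite{DF}.
Completeness of $\Out(F_n)$ was proved by Khramtsov \cite{Khramtsov} and again by Bridson--Vogtmann \cite{BV}.
Farb--Handel \cite{FH} showed that for $n\geq4$ every isomorphism between finite-index subgroups of $\Out(F_n)$ is a conjugation, and Horbez--Wade \cite{HW} added the case $n=3$.
Theorem~\ref{thm:abstract} is the countable-rank form of that result.
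Its counterpart for surfaces of infinite type is the theorem of Bavard--Dowdall--Rafi \cite{BDR}.

Our method comes from Aramayona, de Pool, Skipper, Tao, Vlamis and Wu \cite{ADSTVW}, who showed that a continuous epimorphism between big pure mapping class groups cannot forget an end when all ends are non-planar.
The heart of their argument \cite[Lemmas~4.6 and~4.7]{ADSTVW} places a Dehn twist in an infinite family of commuting conjugates that escapes to infinity.
If compact supports are preserved, each image involves only finitely many curves.
Continuity and the pigeonhole principle then force these finite sets to be disjoint and to escape to infinity as well.
In Lemmas~\ref{lem:supports}--\ref{lem:pigeonhole} we adapt this argument, with basis elements in place of curves.
We also borrow their term \emph{compact} and their plan: classify the compact homomorphisms first, and then show that the homomorphisms of interest are compact.

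The second half of this plan needs a new argument.
For surfaces it rests on the fact that the mapping classes with finite-type support are those with countable conjugacy class \cite{BDR}.
In $\Out(F_\infty)$, every nontrivial conjugacy class is uncountable, by Corollary~\ref{cor:centralizer} and Theorem~\ref{thm:sip}.
Instead, we compare the growth of fixed subgroups for an isomorphism and for its inverse (Proposition~\ref{prop:injective}).

Three other ideas have precedents.
Using the small index property to make an abstract isomorphism continuous is standard in model theory; for $F_\infty$ this property is a theorem of Bryant--Evans \cite{BE}.
Our dimension counts are an elementary instance of representation stability \cite{CEF}.
Finally, commuting groups of left and right transvections are central to the work of Bridson--Wade \cite{BW} on commensurations in finite rank.

\section{Preliminaries}
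\label{sec:prelim}

\subsection{Free groups and free factors}

We call the elements of $X$ \emph{letters}, and for $Y\subset X$ we put $F_Y=\langle Y\rangle$.
The symbols $R$, $S$ and $T$ always denote finite sets of letters, and $S+x$ stands for $S\cup\{x\}$.
Primed symbols denote the corresponding objects for $F'$.

By the Kurosh subgroup theorem, a free factor of $F$ meets any subgroup $H$ in a free factor of $H$.
We will often use two consequences.
If one free factor contains another, then the smaller is a free factor of the larger, and the two are equal if they have the same finite rank.
Also, any intersection of free factors of a finitely generated free group is a free factor.
We need two further results.

\begin{Prop}[{\cite[Proposition~I.2.12]{LS}}]
\label{prop:epi}
Let $\psi$ be a homomorphism from a finitely generated free group onto a free group.
Then the domain splits as $C*D$ with $\psi(C)=1$ and $\psi|_D$ an isomorphism.
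\qed
\end{Prop}

\begin{Thm}[Dyer--Scott \cite{DS}]
\label{thm:DS}
The fixed subgroup of a finite-order automorphism of a free group, of any rank, is a free factor.
\qed
\end{Thm}

\subsection{Automorphism groups and their topology}

Let $G_S$ be the subgroup of $\Aut(F)$ fixing every letter of $S$.
These subgroups form a neighborhood basis of the identity.
A word involving a letter outside $S$ is moved when that letter is exchanged with an unused one.
Hence the elements of $F$ fixed by $G_S$ are exactly those of $F_S$.
Similarly, the conjugacy classes fixed by $G_S$ are those meeting $F_S$, and the vectors of $H_1(F;\bq)$ fixed by $G_S$ form the span of $S$.

Let $\pi\co\Aut(F)\to\Out(F)$ be the projection.
If $|S|\geq2$, then $F_S$ has trivial centralizer in $F$.
In that case $\pi$ restricts to an isomorphism of topological groups from $G_S$ onto an open subgroup of $\Out(F)$.

\subsection{Nielsen automorphisms}

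Let $x,x'$ be distinct letters and let $w\in F_{X\ssm\{x\}}$.
We use the following automorphisms, each of which fixes the letters not mentioned:
\[
\ep_x\co x\mapsto x^{-1},\qquad
r_{x,w}\co x\mapsto xw,\qquad
(x\;x')\co x\leftrightarrow x'.
\]
The last is called a \emph{transposition}.
We compose from right to left, so that $r_{x,w}r_{x,w'}=r_{x,ww'}$.
We view $\Aut(F_T)$ as a subgroup of $\Aut(F)$ by fixing the letters outside $T$.
An automorphism is finitary exactly when it lies in some $\Aut(F_T)$.

The relative version of Nielsen's theorem reads as follows; see \cite{Wade}.

\begin{Thm}
\label{thm:nielsen}
If $S\subset T$, then $G_S\cap\Aut(F_T)$ is generated by the automorphisms $\ep_x$ and $r_{x,x'}$ with $x\in T\ssm S$ and $x'\in T\ssm\{x\}$.
\qed
\end{Thm}

\begin{Lem}
\label{lem:corank}
Let $B$ be a finitely generated free group.
\begin{enumerate}[(1)]
\item If $B$ and $z'$ generate $B*\langle z\rangle$, then $z'\in Bz^{\pm1}B$.
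\item Let $\ep$ be an involution of $B*\langle z\rangle$ that fixes $B$ pointwise and acts by $-1$ on the quotient $\mathbb Z$ by the normal closure of $B$.
Then $z$ can be chosen so that $\ep(z)=z^{-1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Finitely generated free groups are Hopfian, so in (1) the assignment $z\mapsto z'$ defines an automorphism fixing $B$.
Now apply Theorem~\ref{thm:nielsen} with $|T\ssm S|=1$.
For (2), part (1) gives $\ep(z)=uz^{-1}u'$ with $u,u'\in B$.
The equation $\ep^2(z)=z$ forces $u=u'$, and then $\ep$ inverts $u^{-1}z$.
\end{proof}

\section{Generating pointwise stabilizers}

To follow supports through a homomorphism, we need a way to recognize that an open subgroup contains $G_S$.
In this section we show that it suffices to check transpositions.

\begin{Lem}
\label{lem:dense}
Let $S\subset T$.
Suppose that $f\co T\to F$ fixes $S$ pointwise and maps $T$ bijectively to a basis of a free factor.
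Then $f$ extends to a finitary element of $G_S$.
In particular, the finitary elements of $G_S$ are dense in $G_S$.
\end{Lem}

\begin{proof}
Choose a finite $T_1\supset T$ with $f(T)\subset F_{T_1}$.
Then $f(T)$ is a basis of a free factor of $F_{T_1}$, so $f$ extends to an element of $\Aut(F_{T_1})$.
For the last claim, apply this to the restriction of an element of $G_S$ to $T$.
\end{proof}

\begin{Thm}
\label{thm:generators}
An open subgroup of $\Aut(F)$ that contains every transposition of two letters outside $S$ contains $G_S$.
\end{Thm}

\begin{proof}
Let $H$ be such a subgroup, and choose $T\supset S$ with $G_T\leq H$.
Let $x\notin S$ and $x'\neq x$ be letters.
Pick a letter $z\notin T\cup\{x,x'\}$ and put $s=(x\;z)\in H$.
Since $\ep_z$ and $r_{z,x'}$ lie in $G_T$, the group $H$ contains $\ep_x=s\ep_zs$ and $r_{x,x'}=s\,r_{z,x'}s$.
By Theorem~\ref{thm:nielsen}, it contains all finitary elements of $G_S$.
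Open subgroups are closed, so $G_S\leq H$ by Lemma~\ref{lem:dense}.
\end{proof}

\begin{Cor}
\label{cor:intersection}
The groups $G_S$ and $G_T$ generate $G_{S\cap T}$.
\end{Cor}

\begin{proof}
The subgroup they generate is open.
Fix a letter $z\notin S\cup T$.
For each letter $x\neq z$ outside $S\cap T$, the transposition $(x\;z)$ lies in $G_S$ or in $G_T$.
These transpositions generate all those outside $S\cap T$, so Theorem~\ref{thm:generators} applies.
\end{proof}

\section{Compact homomorphisms}

This section is devoted to the following theorem.

\begin{Thm}
\label{thm:compact}
Let $U$ be an open subgroup of $\Out(F)$.
Every continuous, open, compact homomorphism $U\to\Out(F')$ is induced by a forgetful epimorphism.
\end{Thm}

Small open subgroups of $\Out(F)$ lift to $\Aut(F)$, so most of the work takes place in automorphism groups.
We attach to each finite set of letters a finitely generated free factor of $F'$ and a finite-dimensional subspace of its homology (Lemma~\ref{lem:supports}).
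Compactness and the pigeonhole principle show that, away from a finite set, the letters contribute independent subspaces (Lemma~\ref{lem:pigeonhole}).
Openness shows that these subspaces are lines (Lemma~\ref{lem:homology}).
Using the inversions $\ep_x$, we promote the lines to part of a basis of $F'$ (Lemma~\ref{lem:basis}).
The action of the transvections $r_{x,w}$ on this basis then defines the epimorphism (Proposition~\ref{prop:local}).

\medskip
\textbf{Notation.}
Fix $R\subset X$ and a continuous open homomorphism $\theta\co G_R\to\Aut(F')$.
All sets $S$ and $T$ below contain $R$.
Put $V=H_1(F';\bq)$, and write $g\cdot u$ for $\theta(g)(u)$, where $u$ lies in $F'$ or in $V$.
Define
\[
A(S)=\{u\in F': G_S\cdot u=\{u\}\},\qquad V(S)=\{u\in V: G_S\cdot u=\{u\}\}.
\]
We call $\theta$ \emph{compact} if $\theta(g)-1$ has finite rank on $V$ for every finitary $g\in G_R$.
The first two lemmas do not assume compactness.

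\begin{Lem}
\label{lem:supports}
The following hold.
\begin{enumerate}[(1)]
\item $F'$ is the union of the $A(S)$, and $V$ is the union of the $V(S)$.
\item $A(S)\cap A(T)=A(S\cap T)$ and $V(S)\cap V(T)=V(S\cap T)$.
\item If $g\in G_R$ and $g(F_S)=F_T$, then $g\cdot A(S)=A(T)$ and $g\cdot V(S)=V(T)$.
\item $A(S)$ is a finitely generated free factor of $F'$, and $V(S)$ is finite-dimensional.
\end{enumerate}
\end{Lem}

\begin{proof}
By continuity, every element of $F'$ or $V$ has open stabilizer in $G_R$, which gives (1).
Part (2) follows from Corollary~\ref{cor:intersection}, and (3) holds because $gG_Sg^{-1}=G_T$.

For (4), openness gives a finite $S'\subset X'$ with $G'_{S'}\leq\theta(G_S)$.
So $A(S)\leq F'_{S'}$, and $V(S)$ lies in the span of $S'$.
By Theorem~\ref{thm:generators},
\[
A(S)=\bigcap_s\bigl(\Fix\theta(s)\cap F'_{S'}\bigr),
\]
where $s$ runs over the transpositions outside $S$.
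By Theorem~\ref{thm:DS}, each term is a free factor of the finitely generated group $F'_{S'}$.
Hence so is $A(S)$.
\end{proof}

In particular, $H_1(A(S);\bq)$ is a subspace of $V(S)$.
By (3), the rank of $A(S)$ and the dimension of $V(S)$ depend only on $k=|S\ssm R|$.
We denote them by $a(k)$ and $d(k)$, and we put $e(k)=d(k+1)-d(k)$.

\begin{Lem}
\label{lem:monotone}
The sequence $e(k)$ is non-decreasing, and $a(k+1)>a(k)$ for all large $k$.
\end{Lem}

\begin{proof}
Let $x,x'$ be distinct letters outside $S$.
Since $V(S+x')\cap V(S+x)=V(S)$, the natural map
\[
V(S+x')/V(S)\longrightarrow V(S+x+x')/V(S+x)
\]
is injective.
Thus $e(k)\leq e(k+1)$.
In the same way, if $A(S+x')\neq A(S)$, then $A(S+x+x')\neq A(S+x)$.
So $a(k+1)>a(k)$ implies $a(k+2)>a(k+1)$.
Some $k$ satisfies $a(k+1)>a(k)$, because $F'$ is not finitely generated.
\end{proof}

From now until the end of Proposition~\ref{prop:local}, we assume that $\theta$ is compact.
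The next lemma separates the supports of the different letters.

\begin{Lem}
\label{lem:pigeonhole}
There exist a finite set $S_0\supset R$ and an integer $e\geq1$ such that the spaces $E_x=V(S_0+x)/V(S_0)$, for $x\notin S_0$, have dimension $e$ and satisfy
\[
V(S)/V(S_0)=\bigoplus_{x\in S\ssm S_0}E_x\qquad\text{for all }S\supset S_0.
\]
\end{Lem}

\begin{proof}
All transpositions $s$ outside $R$ are conjugate in $G_R$, so the operators $\theta(s)-1$ on $V$ have a common finite rank $N$.
Take $s=(x\;x')$ with $x,x'\notin S$.
A vector of $V(S+x)$ that is fixed by $s$ lies in $V(S+x)\cap V(S+x')=V(S)$.
Hence $e(k)\leq N$ for all $k$.
By Lemma~\ref{lem:monotone}, the sequence $e(k)$ has a constant value $e$ for all $k\geq k_0$, for some $k_0$.
Since $V$ is infinite-dimensional, $e\geq1$.

Choose $S_0$ with $|S_0\ssm R|=k_0$.
For $S\supset S_0$ and $x\notin S$, the map $E_x\to V(S+x)/V(S)$ is injective by Lemma~\ref{lem:supports}(2).
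Both spaces have dimension $e$, so it is an isomorphism.
The claim follows by induction on $|S|$.
\end{proof}

Fix a letter $x_0\notin S_0$.
If $u$ is fixed by $G_{S_0+x_0}$ and $g\in G_{S_0}$, then $g\cdot u$ depends only on the element $b=g(x_0)$ of $F$.
We denote it by $u[b]$.
Thus $u[x]$ and $u[xw]$ are defined whenever $x\notin S_0$ and $w\in F_{X\ssm\{x\}}$, and
\[
g\cdot u[b]=u[g(b)]\qquad\text{for all } g\in G_{S_0}.
\]

\begin{Lem}
\label{lem:homology}
We have $e=1$.
Moreover, there is a $G_{S_0}$-equivariant isomorphism
\[
V/V(S_0)\cong H_1(F/\ncl{S_0};\bq)
\]
that takes each $E_x$ to the line spanned by $x$.
\end{Lem}

\begin{proof}
Put $\bar V=V/V(S_0)=\bigoplus_xE_x$ and $M=E_{x_0}$.
For each letter $x\notin S_0$, the map $v\mapsto v[x]$ is an isomorphism $M\to E_x$.
Let $P_x$ be the sum of the $E_{x'}$ with $x'\neq x$; it is the union of the spaces $V(S)/V(S_0)$ with $x\notin S$.

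We first show that $r_{x,w}$ acts trivially on both $P_x$ and $\bar V/P_x$.
The first assertion holds because $r_{x,w}\in G_S$ whenever $x\notin S$.
For the second, choose a letter $x'\notin S_0+x$ that does not occur in $w$, and let $h=r_{x',w}$.
Then $h$ fixes $E_x$ pointwise.
It also preserves $P_x$, as it preserves $F_S$ for every large enough $S$ not containing $x$.
So $h$ acts trivially on $\bar V/P_x$.
Since
\[
h\,r_{x,x'}\,h^{-1}=r_{x,x'w}=r_{x,x'}\,r_{x,w},
\]
the automorphism $r_{x,w}$ acts trivially on $\bar V/P_x$ too.

Let $v\in M$ and $w\in F$.
Choose $S\supset S_0$ with $w\in F_S$, choose $x\notin S$, and put
\[
D_v(w)=v[xw]-v[x]=r_{x,w}\cdot v[x]-v[x].
\]
This vector lies in $P_x$ by the previous paragraph, and it lies in $V(S+x)/V(S_0)$ because $r_{x,w}$ preserves $F_{S+x}$.
Hence it lies in $V(S)/V(S_0)$.
It is therefore fixed by the transpositions outside $S$, so it does not depend on $x$.
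As $r_{x,w}$ fixes $P_x$ pointwise, $D_v\co F\to\bar V$ is a homomorphism.
It vanishes on $F_{S_0}$, and $D_v(x)\in E_x$ for all $x\notin S_0$.

If $g\in G_{S_0}$ is finitary, we may compute $D_v(w)$ and $D_v(g(w))$ using a letter $x$ fixed by $g$.
This gives
\[
g\cdot D_v(w)=D_v(g(w)).
\]
Both sides are locally constant in $g$, so by Lemma~\ref{lem:dense} the equality holds for all $g\in G_{S_0}$.

Now let $x,x'\notin S_0$ be distinct.
Apply the automorphism that sends $x'$ to $x^{-1}x'$ and fixes the other letters to the equation $v[xx']-v[x]=D_v(x')$.
We get
\[
v[x']-v[x]=D_v(x')-D_v(x).
\]
Comparing components in $E_x$ gives $D_v(x)=v[x]$.
Hence $w\otimes v\mapsto D_v(w)$ defines an equivariant isomorphism $H_1(F/\ncl{S_0};\bq)\otimes M\to\bar V$, where $G_{S_0}$ acts trivially on $M$.

It follows that, for every $g\in G_{S_0}$, the rank of $\theta(g)-1$ on $\bar V$ is infinite or a multiple of $e$.
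By openness, $\theta(G_{S_0})$ contains some $G'_{S'}$, and then $V(S_0)$ lies in the span of $S'$.
The inversion of a letter of $X'\ssm S'$ belongs to $G'_{S'}$, and its difference from the identity has rank one on $\bar V$.
Therefore $e=1$.
\end{proof}

The conclusions of Lemmas~\ref{lem:pigeonhole} and~\ref{lem:homology} persist when $S_0$ is enlarged.
We use this freedom once, in order to pass from homology back to $F'$.

\begin{Lem}
\label{lem:realize}
After enlarging $S_0$, we have $H_1(A(S);\bq)=V(S)$ for all $S\supset S_0$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:supports}(1), there is $S_1\supset S_0$ such that $H_1(A(S_1);\bq)$ properly contains $V(S_0)$.
Let $S\supset S_1$.
Then $H_1(A(S);\bq)/V(S_0)$ is a nonzero subspace of $V(S)/V(S_0)$ that is invariant under $\Aut(F_{S\ssm S_0})$.
By Lemma~\ref{lem:homology}, this group acts on $V(S)/V(S_0)$ as $\GL_k(\mathbb Z)$ acts on $\bq^k$, which is irreducibly.
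So $H_1(A(S);\bq)=V(S)$.
Replace $S_0$ by $S_1$, choosing $x_0$ outside it.
\end{proof}

Write $A=A(S_0)$.
For $S\supset S_0$ and $x\notin S$, we now know that $A(S)$ is a free factor of corank one in $A(S+x)$.
The element $\ep_x$ fixes $A(S)$ pointwise and acts by $-1$ on $V(S+x)/V(S)$.
By Lemma~\ref{lem:corank}(2), we can choose $y$ with $A(S_0+x_0)=A*\langle y\rangle$ and $\ep_{x_0}\cdot y=y^{-1}$.
For $x\notin S_0$ put $y_x=y[x]$, so that
\[
A(S_0+x)=A*\langle y_x\rangle,\qquad \ep_x\cdot y_x=y_x^{-1}.
\]

\begin{Lem}
\label{lem:basis}
If $S\supset S_0$ and $x\notin S$, then $A(S+x)=A(S)*\langle y_x\rangle$.
Consequently, $F'$ is the free product of $A$ and the infinite cyclic groups $\langle y_x\rangle$, $x\notin S_0$.
\end{Lem}

\begin{proof}
Use Lemma~\ref{lem:corank}(2) to write $A(S+x)=A(S)*\langle z\rangle$ with $\ep_x\cdot z=z^{-1}$.
Let $\sigma$ be the image under $\theta$ of the product of the $\ep_{x'}$ with $x'\in S\ssm S_0$.
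It preserves $A(S)$ and $A(S+x)$, so $\sigma(z)=uz^{\delta}u'$ with $u,u'\in A(S)$ and $\delta=\pm1$.
Since $\sigma$ commutes with $\theta(\ep_x)$, the element $\sigma(z)$ is inverted by $\ep_x$.
This forces $u'=u^{-1}$.

The element $y_x$ is fixed by $\sigma$, and it is not in $A(S)$ because $A(S_0+x)\cap A(S)=A$.
Write it in normal form as $y_x=t\,z^{j}\,t_1\cdots$, where $t\in A(S)$ may be trivial and $j\neq0$.
The normal form of $\sigma(y_x)$ begins with $\sigma(t)u\,z^{\delta j}$.
Thus $\sigma(t)u=t$ and $\delta=1$, and so $\sigma$ fixes $tzt^{-1}$.
Replacing $z$ by $tzt^{-1}$, we may assume that $\sigma(z)=z$.
The fixed subgroup of $\sigma$ in $A(S+x)$ is then $B*\langle z\rangle$, where $B=\Fix\sigma\cap A(S)$.

By Theorem~\ref{thm:DS}, $B$ is a free factor, and it contains $A$.
As $\sigma$ acts by $-1$ on $V(S)/V(S_0)$, the homology of $B$ lies in $V(S_0)=H_1(A;\bq)$.
Hence $B=A$, and so $A*\langle y_x\rangle\leq A*\langle z\rangle$.
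These are free factors of equal rank, so they coincide.
By Lemma~\ref{lem:corank}(1), $y_x\in Az^{\pm1}A$, which proves the first claim.
The second follows by induction and Lemma~\ref{lem:supports}(1).
\end{proof}

We can now construct the epimorphism.

\begin{Prop}
\label{prop:local}
If $\theta$ is compact, then there exist a finite set $S_0\supset R$ and a homomorphism $\psi\co F\to F'$ such that
\begin{enumerate}[(i)]
\item $\theta(g)\psi=\psi g$ for all $g\in G_{S_0}$, and
\item $F'$ is the free product of $\psi(F_{S_0})$ and the groups $\langle\psi(x)\rangle$, $x\notin S_0$, each of which is infinite cyclic.
\end{enumerate}
In particular, $\psi$ is a forgetful epimorphism.
\end{Prop}

\begin{proof}
Let $w\in F_S$, where $S\supset S_0$, and let $x\notin S$.
The element $r_{x,w}$ fixes $A(S)$ pointwise, preserves $A(S+x)$, and acts trivially on $V(S+x)/V(S)$.
By Lemmas~\ref{lem:basis} and~\ref{lem:corank}(1), there are unique $\alpha(w),\beta(w)\in A(S)$ with
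\[
y[xw]=r_{x,w}\cdot y_x=\alpha(w)\,y_x\,\beta(w).
\]
Applying transpositions outside $S$ shows that $\alpha(w)$ and $\beta(w)$ do not depend on $x$.
The relation $r_{x,w}r_{x,w'}=r_{x,ww'}$ shows that $\beta\co F\to F'$ is a homomorphism and that $\alpha$ is an anti-homomorphism.

For $w'\in F_S$, the automorphism $\ep_xr_{x,w'}\ep_x$ sends $x$ to $w'^{-1}x$, so it commutes with $r_{x,w}$.
It fixes $A(S)$ and sends $y_x$ to $\beta(w')^{-1}y_x\,\alpha(w')^{-1}$.
Evaluating the two products on $y_x$, we find that $\alpha(w)$ commutes with $\beta(w')$.
If $\alpha$ and $\beta$ were both nontrivial, their images would therefore lie in a single cyclic subgroup of $F'$.
This is impossible: by Lemma~\ref{lem:homology}, the class of $\alpha(w)\beta(w)$ in $V/V(S_0)$ is a fixed nonzero multiple of the class of $w$, so these classes span an infinite-dimensional space.
Thus one of $\alpha$ and $\beta$ is trivial.
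Replacing $y$ by $y^{-1}$ if necessary, we may assume that $\alpha$ is trivial.
Put $\psi=\beta$, so that
\begin{equation}
\label{eq:psi}
y[xw]=y_x\,\psi(w).\tag{$\star$}
\end{equation}

If $g\in G_{S_0}$ is finitary, apply $g$ to \eqref{eq:psi}, for a letter $x$ fixed by $g$ and not occurring in $w$ or $g(w)$.
This gives $g\cdot\psi(w)=\psi(g(w))$.
Both sides are locally constant in $g$, so Lemma~\ref{lem:dense} yields (i).

Next, let $x,x'\notin S_0$ be distinct.
Take $w=x'$ in \eqref{eq:psi} and apply the automorphism $x'\mapsto x^{-1}x'$.
We obtain $y_{x'}=y_x\psi(x)^{-1}\psi(x')$.
Hence
\[
y_x\psi(x)^{-1}=y_{x'}\psi(x')^{-1}\in A(S_0+x)\cap A(S_0+x')=A.
\]
So Lemma~\ref{lem:basis} remains true with $\psi(x)$ in place of $y_x$.

To prove (ii), it remains to see that the subgroup $\psi(F_{S_0})$ of $A$ is all of $A$.
By openness, $\theta(G_{S_0})$ contains the pointwise stabilizer of $A(S)$ for some $S\supset S_0$.
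Given $a\in A$ and $x\notin S$, it therefore contains an automorphism sending $\psi(x)$ to $\psi(x)a$.
By (i), $\psi(F)$ is invariant under this automorphism, so $a\in\psi(F)$.
The retraction $F'\to A$ that kills the $\psi(x)$ maps $\psi(F)$ onto $\psi(F_{S_0})$, so $a\in\psi(F_{S_0})$.

Finally, $\psi$ is forgetful by (ii) and Proposition~\ref{prop:epi}, applied to $\psi|_{F_{S_0}}$.
\end{proof}

To pass from a small open subgroup to a larger one, we need to know that $\psi$ is essentially unique.

\begin{Lem}
\label{lem:unique}
Suppose that $\theta$, $S_0$ and $\psi$ satisfy (i) and (ii) of Proposition~\ref{prop:local}.
Let $\psi'\co F\to F'$ be an epimorphism such that $\theta(g)\psi'=\psi'g$ for all $g$ in some $G_S$.
Then $\psi'=c\,\psi$ for an inner automorphism $c$ of $F'$.
\end{Lem}

\begin{proof}
We may assume $S\supset S_0$.
By (i) and (ii), the fixed subgroup of $\theta(G_T)$ is $\psi(F_T)$ for each $T\supset S$.
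Hence $\psi'(F_T)\leq\psi(F_T)$.

Put $B=\psi(F_S)$, fix $x\notin S$, and put $z=\psi(x)$.
Consider the retraction $F'\to B*\langle z\rangle$ that kills $\psi(x')$ for all $x'\notin S+x$.
It fixes $\psi'(x)$ and sends the $\psi'$-image of every other letter into $B$.
As $\psi'$ is onto, $B$ and $\psi'(x)$ generate $B*\langle z\rangle$.
Thus $\psi'(x)=az^\delta a'$ with $a,a'\in B$ and $\delta=\pm1$.

For $w\in F_{X\ssm\{x\}}$, applying $r_{x,w}$ gives
\[
az^\delta a'\,\psi'(w)=a\,(z\psi(w))^\delta a'.
\]
Here $a$, $a'$, $\psi(w)$ and $\psi'(w)$ all lie in $\psi(F_{X\ssm\{x\}})$, which is a free complement of $\langle z\rangle$.
If $\delta=-1$, then $\psi(w)=1$ for all such $w$, which is false.
So $\delta=1$ and $\psi'(w)=a'^{-1}\psi(w)a'$.

Therefore $\psi'=c_x\psi$ on $F_{X\ssm\{x\}}$ for an inner automorphism $c_x$.
For two different letters $x$ and $x'$, the automorphisms $c_x$ and $c_{x'}$ agree on a nonabelian subgroup of $F'$, so they are equal.
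The lemma follows.
\end{proof}

\begin{Cor}
\label{cor:centralizer}
Every open subgroup of $\Out(F)$ has trivial centralizer.
\end{Cor}

\begin{proof}
Suppose that $[g]$ centralizes $\pi(G_S)$, where $|S|\geq2$.
For $T$ large enough and $h\in G_T$, the automorphisms $h$ and $ghg^{-1}$ both lie in $G_S$.
They have the same outer class, so they are equal.
Apply Lemma~\ref{lem:unique} with $\theta$ the inclusion of $G_S$, with $\psi$ the identity, and with $\psi'=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $\vp\co U\to\Out(F')$ be continuous, open and compact.
Fix $R'\subset X'$ with $|R'|=2$.
Choose $R\subset X$ with $|R|\geq2$, so large that $\pi(G_R)\leq U$ and $\vp(\pi(G_R))\leq\pi'(G'_{R'})$.
Then $\vp\pi$ lifts uniquely to a homomorphism $\theta\co G_R\to G'_{R'}$, which is continuous and open.
After enlarging $R$, it is also compact.
Let $S_0$ and $\psi$ be given by Proposition~\ref{prop:local}.

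Let $[g]\in U$, and let $g'$ represent $\vp([g])$.
By continuity, there is $S\supset S_0$ such that, for all $h\in G_S$, we have $ghg^{-1}\in G_{S_0}$ and $g'\theta(h)g'^{-1}\in G'_{R'}$.
The latter automorphism represents $\vp([ghg^{-1}])$, so it equals $\theta(ghg^{-1})$.
Hence the epimorphism $\psi'=g'^{-1}\psi g$ satisfies
\[
\psi'h=g'^{-1}\psi\,(ghg^{-1})\,g=g'^{-1}\theta(ghg^{-1})\,\psi g=\theta(h)\psi'
\]
for all $h\in G_S$.
By Lemma~\ref{lem:unique}, $\psi'=c\,\psi$ with $c$ inner.
Then $g'c$ represents $\vp([g])$ and $(g'c)\psi=\psi g$.
So $\vp$ is induced by $\psi$.
\end{proof}

\section{Proof of the main theorem}

We now deduce the main theorem from Theorem~\ref{thm:compact}.
Here is the statement again.

\begin{Thm}
\label{thm:main}
Let $F$ and $F'$ be free groups of infinite rank.
Every isomorphism of topological groups between open subgroups of $\Out(F)$ and $\Out(F')$ is induced by an isomorphism $F\to F'$, which is unique up to inner automorphisms.
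\end{Thm}

What we must show is that isomorphisms are compact.
By Lemma~\ref{lem:monotone}, the fixed subgroups for the inverse isomorphism grow at least linearly.
This will force those for the isomorphism itself to grow at most linearly.

\begin{Prop}
\label{prop:injective}
Every injective, continuous, open homomorphism $\theta\co G_R\to\Aut(F')$ is compact.
\end{Prop}

\begin{proof}
Choose $R'$ with $G'_{R'}\leq\theta(G_R)$, and let $\chi\co G'_{R'}\to\Aut(F)$ be the restriction of $\theta^{-1}$.
It is continuous and open, so Lemmas~\ref{lem:supports} and~\ref{lem:monotone} apply to it.
For a finite set $T'\supset R'$, let $B(T')$ be the subgroup of $F$ fixed by $\chi(G'_{T'})$.
This is a finitely generated free factor containing $F_R$, and there is a constant $c$ such that
\[
\rank B(T')\geq|T'|-c\qquad\text{for all }T'.
\]

Choose $S\supset R$ with $|S|=\rank B(T')$.
Since $R$ extends to a basis of $B(T')$, Lemma~\ref{lem:dense} gives $g\in G_R$ with $g(F_S)=B(T')$.
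Then $g^{-1}\chi(G'_{T'})g\leq G_S$, and applying $\theta$ yields
\[
\theta(g)^{-1}G'_{T'}\,\theta(g)\leq\theta(G_S).
\]
The group on the left fixes a subspace of $V$ of dimension exactly $|T'|$.
Hence
\[
\dim V(S)\leq|T'|\leq|S|+c.
\]
As $T'$ grows, so does $S$, and therefore $d(k)\leq k+|R|+c$ for infinitely many $k$.
The increments $e(k)$ of $d(k)$ are non-decreasing integers, so $e(k)\leq1$ for all $k$.

Now let $h\in G_R$ be finitary, say $h\in\Aut(F_S)$ with $S\supset R$.
For every $T\supset S$, the element $h$ fixes the subspace $V(R\cup(T\ssm S))$ of $V(T)$ pointwise.
This subspace has codimension at most $|S\ssm R|$ in $V(T)$.
Since $V$ is the directed union of the $V(T)$, the rank of $\theta(h)-1$ is at most $|S\ssm R|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\vp\co U\to U'$ be the isomorphism.
Lift it to $\theta\co G_R\to G'_{R'}$, as in the proof of Theorem~\ref{thm:compact}.
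This lift is injective, continuous and open, so it is compact by Proposition~\ref{prop:injective}.
Thus $\vp$ is compact, and by Theorem~\ref{thm:compact} it is induced by an epimorphism $\psi$.

Let $w\in\ker\psi$, and let $x\notin R$ be a letter that does not occur in $w$.
Then $\psi r_{x,w}=\psi$, so $\vp([r_{x,w}])$ is trivial.
Since $\vp\pi$ is injective on $G_R$, we get $w=1$.
Hence $\psi$ is an isomorphism.
Its uniqueness follows from Corollary~\ref{cor:centralizer}.
\end{proof}

\subsection{Moving to non-injective homomorphisms}

A proper open subgroup can forget generators, as we saw in the introduction.
Theorem~\ref{thm:compact} gives two situations in which this cannot happen.

\begin{Cor}
\label{cor:hopf}
Let $U$ be an open subgroup of $\Out(F)$, and let $\vp\co U\to\Out(F')$ be continuous, open and compact.
Suppose either that $U=\Out(F)$, or that $F'=F$ and $\vp(U)\leq U$.
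Then $\vp$ is induced by an isomorphism $F\to F'$.
\end{Cor}

\begin{proof}
Let $\psi$ be a forgetful epimorphism inducing $\vp$, and let $m$ be the rank of the free factor that it kills.
We must show that $m=0$.
Choose $S$ with $\pi(G_S)\leq U$.
By considering transpositions outside $S$, we see that every finite-dimensional $U$-invariant subspace of $H_1(F;\bq)$ lies in the span of $S$.

The kernel of $\psi$ on $H_1(F;\bq)$ is $U$-invariant and has dimension $m$.
In the first case we can take $S=\varnothing$, so $m=0$.
In the second case, $\vp^j$ is induced by $\psi^j$, whose kernel on homology is $U$-invariant and has dimension $jm$.
Thus $jm\leq|S|$ for all $j$, and again $m=0$.
\end{proof}

\section{Removing continuity}

In countable rank, the topological hypotheses are automatic.
This is a consequence of the small index property.

\begin{Thm}[Bryant--Evans \cite{BE}]
\label{thm:sip}
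Every subgroup of $\Aut(F_\infty)$ of index less than $2^{\aleph_0}$ contains the pointwise stabilizer of a finite subset of $F_\infty$.
\qed
\end{Thm}

As $F_\infty$ is countable, each $G_S$ has countable index.
Hence a subgroup of $\Out(F_\infty)$ is open if and only if it has countable index.

\begin{Lem}
\label{lem:automatic}
Let $U$ be a countable-index subgroup of $\Out(F_\infty)$, and let $\vp\co U\to\Out(F_\infty)$ be a homomorphism whose image has countable index.
Then $\vp$ is continuous and open.
\end{Lem}

\begin{proof}
Open subgroups form a neighborhood basis of the identity.
The preimage under $\vp$ of an open subgroup has countable index in $U$, so it is open.
The image of an open subgroup of $U$ has countable index in $\vp(U)$, so it is open too.
\end{proof}

Together with Theorem~\ref{thm:main}, this gives the algebraic version of the main theorem.

\begin{Thm}
\label{thm:abstract}
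Every isomorphism between countable-index subgroups of $\Out(F_\infty)$ is the restriction of conjugation by a unique element of $\Out(F_\infty)$.
\qed
\end{Thm}

In the same way, Lemma~\ref{lem:automatic} and Corollary~\ref{cor:hopf} show that every compact surjective endomorphism of a countable-index subgroup of $\Out(F_\infty)$ is an automorphism.
We finish with the relative automorphism groups.

\begin{proof}[Proof of Corollary~\ref{cor:relative}]
Let $F=F_\infty$ and $|S|,|T|\geq2$, and identify $G_S$ and $G_T$ with their images in $\Out(F)$.
By Theorem~\ref{thm:abstract}, any isomorphism $G_S\to G_T$ is conjugation by a unique outer class $[\psi]$.
Comparing the conjugacy classes fixed by the two groups, we see that every element of $\psi(F_S)$ is conjugate into $F_T$.
So every element of $\psi(F_S)$ fixes a vertex of the Bass--Serre tree of $F_T*F_{X\ssm T}$.
Being finitely generated, the whole group $\psi(F_S)$ fixes a vertex \cite[\S I.6.5]{Serre}.
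Edge stabilizers are trivial, so $\psi(F_S)$ is conjugate into $F_T$.
By symmetry $|S|=|T|$, and hence $\psi(F_S)$ is conjugate to $F_T$.

Conversely, every outer class that preserves the conjugacy class of $F_S$ normalizes $G_S$.
Thus $\Aut(G_S)$ is the stabilizer of this conjugacy class in $\Out(F)$.
Since $F_S$ is its own normalizer in $F$, restriction defines an epimorphism from this stabilizer to $\Out(F_S)$.
Its kernel is $G_S$, and therefore $\Out(G_S)\cong\Out(F_S)$.
\end{proof}

\end{document}
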